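\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{teo}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{oss}[lemma]{Remark}

\numberwithin{equation}{section}

\title[An elementary estimate for the $p-$Laplacian]{An elementary proof of the Brasco-Santambrogio\\ estimate for the $p-$Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the higher differentiability theorem of Brasco and Santambrogio for the $p-$Poisson equation, including its local scaling invariant estimate. Regularization, interpolation and duality of fractional spaces are all replaced by the parallelogram identity, which we use to compare difference quotients of steps $t$ and $2\,t$.
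\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{The problem}
Let $\Omega\subset\mathbb{R}^N$ be open, let $p>2$ and $p'=p/(p-1)$. Given $f\in L^{p'}_{\rm loc}(\Omega)$, we study local weak solutions $U\in W^{1,p}_{\rm loc}(\Omega)$ of
\begin{equation}
\label{plaplace}
-\mathrm{div}(|\nabla U|^{p-2}\,\nabla U)=f,\qquad \mbox{ in }\Omega.
\end{equation}
The second order regularity of $U$ is best expressed through the vector field
\[
\mathcal{V}:=|\nabla U|^\frac{p-2}{2}\,\nabla U.
\]
Uhlenbeck \cite{Uh} proved that $\mathcal{V}\in W^{1,2}_{\rm loc}$ when $f$ vanishes. The same conclusion can be reached in a few lines by difference quotients (see \cite{BI} or \cite[Chapter 4]{Li}), and this method also covers $f\in W^{1,p'}_{\rm loc}$. Brasco and Santambrogio \cite{BS} showed that a full derivative of $f$ is not needed: any order of differentiability above $(p-2)/p$ will do. The purpose of this note is to show that their result, too, follows from the classical difference quotient argument, once a single algebraic identity is added to it.

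\subsection{The main result}
The seminorms appearing in the statement are recalled in Section \ref{sec:2}.

\begin{teo}
\label{teo:main}
Let $p>2$ and $(p-2)/p<s\le 1$, and set
\[
\gamma:=s-\frac{p-2}{p}\in(0,1).
\]
Let $f\in W^{s,p'}_{\rm loc}(\Omega)$ and let $U\in W^{1,p}_{\rm loc}(\Omega)$ be a local weak solution of \eqref{plaplace}. Then
\[
\mathcal{V}\in W^{1,2}_{\rm loc}(\Omega;\mathbb{R}^N)\qquad \mbox{ and }\qquad \nabla U\in W^{\sigma,p}_{\rm loc}(\Omega;\mathbb{R}^N),\quad \mbox{ for all } 0<\sigma<\frac{2}{p}.
\]
Furthermore, there is $C=C(N,p)>0$ such that
\begin{equation}
\label{main}
\int_{B_r}|\mathcal{V}_{x_j}|^2\,dx\le \frac{C}{(R-r)^2}\int_{B_R}|\nabla U|^p\,dx+C\left(\frac{(R-r)^\gamma}{\gamma}\,[f]_{W^{s,p'}(B_R)}\right)^{p'},
\end{equation}
whenever $B_r\Subset B_R\Subset\Omega$ are concentric balls and $j\in\{1,\dots,N\}$.
\end{teo}

Since $R-r<R$, this contains \cite[Theorem 1.1]{BS}, with the explicit constant $C(N,p)\,\gamma^{-p'}$. The threshold $(p-2)/p$ cannot be lowered, see \cite[Section 5]{BS}.

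\begin{oss}[Comparison with other proofs]
In \cite{BS} the equation is regularized and differentiated. The term containing $f_{x_j}$ is then handled by a fractional version of Ne\v{c}as' negative norm inequality, proved by real interpolation, and by an embedding between Nikol'ski\u{\i} and Sobolev-Slobodecki\u{\i} spaces. A compactness argument removes the regularization.

Later works have weakened the assumption on $f$. Irving and Koch \cite[Theorem 1.2 and Remark 1.3]{IK} reach the Besov space $B^{(p-2)/p}_{p',1}$, for functionals with $(p,q)-$growth, by second order difference quotients and an iteration in the Besov scale. Ambrosio, Grimaldi and Passarelli di Napoli \cite{AGP} treat the same data for widely degenerate equations, by approximation and Besov duality. Recently Kim \cite{Ki} obtained the borderline case $f\in W^{(p-2)/p,p'}_{\rm loc}$, by combining Besov duality with a fractional estimate for powers of Sobolev functions. That case had been stated in \cite{ELS}, with a proof which is questioned in \cite{AGP,IK}.

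The novelty here is the proof. It works directly on $U$, and it uses no fact about fractional spaces other than the elementary Lemma \ref{lm:f}. It also covers data in $B^{(p-2)/p}_{p',1}$ (see Remark \ref{oss:dini}), while we make no claim on the borderline case of \cite{Ki}.
\end{oss}

\subsection{About the proof}
We describe the idea by ignoring cut-off functions. Let $\delta_t$ be the increment of step $t$ in the direction $x_j$, and $D_t=\delta_t/t$. The usual test function gives
\[
E(t):=\int |D_t\mathcal{V}|^2\,dx\lesssim \int D_tf\,D_tU\,dx=:Q(t).
\]
H\"older's inequality only yields $Q(t)\lesssim t^{s-1}$, which is useless as $t\searrow 0$ if $s<1$. So we estimate instead how much $Q$ changes when the step is doubled. By the parallelogram identity
\[
Q(t)-Q(2\,t)=\frac{1}{4}\int \delta_t(D_tf)\,\delta_t(D_tU)\,dx.
\]
The first factor is still of size $t^{s-1}$ in $L^{p'}$, but the second one is now small:
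\[
\|\delta_t(D_tU)\|_{L^p}\le \|\delta_t\nabla U\|_{L^p}\lesssim \|\delta_t\mathcal{V}\|_{L^2}^\frac{2}{p}\lesssim t^\frac{2}{p}\,Q(t)^\frac{1}{p}.
\]
Hence $Q(t)-Q(2\,t)\lesssim t^\gamma\,Q(t)^{1/p}$, and $Q$ stays bounded along dyadic steps because $\sum_k 2^{-k\gamma}$ converges.

Two ideas are borrowed. Using the $2/p-$H\"older dependence of $\nabla U$ on $\mathcal{V}$ to control the source term is the key observation of \cite{BS}. Comparing differences of steps $t$ and $2\,t$, and summing over dyadic steps, is a classical device of Marchaud \cite{Ma} and Zygmund \cite{Zy}; we apply it to the pairing $Q$, rather than to $f$ or $U$.

\subsection{Plan of the paper}
Section \ref{sec:2} contains two standard lemmas. The two estimates sketched above are proved in Section \ref{sec:3}, and they are combined in Section \ref{sec:4}.

\section{Preliminaries}
\label{sec:2}

\subsection{Notation}
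Throughout the paper, $c$ and $C$ are positive constants depending only on $N$ and $p$, which may change from line to line. For $z\in\mathbb{R}^N$ we put
\[
A(z)=|z|^{p-2}\,z\qquad\mbox{ and }\qquad V(z)=|z|^\frac{p-2}{2}\,z,
\]
so that $\mathcal{V}=V(\nabla U)\in L^2_{\rm loc}(\Omega;\mathbb{R}^N)$. Equation \eqref{plaplace} means that
\begin{equation}
\label{weak}
\int\langle A(\nabla U),\nabla\varphi\rangle\,dx=\int f\,\varphi\,dx,
\end{equation}
for every $\varphi\in W^{1,p}(\Omega)$ with compact support in $\Omega$.

\begin{lemma}
For all $z,w\in\mathbb{R}^N$ we have
\begin{align}
\langle A(z)-A(w),z-w\rangle&\ge c\,|V(z)-V(w)|^2,\label{mono}\\
|A(z)-A(w)|&\le C\,(|z|+|w|)^\frac{p-2}{2}\,|V(z)-V(w)|,\label{lip}\\
|z-w|^p&\le C\,|V(z)-V(w)|^2.\label{holder}
\end{align}
\end{lemma}
\begin{proof}
For $\alpha>0$, the differential of $\xi\mapsto|\xi|^\alpha\,\xi$ is symmetric, with eigenvalues between $|\xi|^\alpha$ and $(1+\alpha)\,|\xi|^\alpha$. Averaging it on the segment from $w$ to $z$, we get $|z|^\alpha z-|w|^\alpha w=M\,(z-w)$ for a symmetric matrix $M$ whose eigenvalues are comparable to $(|z|+|w|)^\alpha$. Now take $\alpha=p-2$ and $\alpha=(p-2)/2$, and for \eqref{holder} use that $|z-w|\le|z|+|w|$.
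\end{proof}

\subsection{Functional spaces}
For $1\le q<\infty$ and an open set $O\subset\mathbb{R}^N$, the space $W^{s,q}(O)$ consists of the functions $\psi\in L^q(O)$ with finite seminorm
\[
[\psi]_{W^{s,q}(O)}=\left(\int_O\int_O\frac{|\psi(x)-\psi(y)|^q}{|x-y|^{N+s\,q}}\,dx\,dy\right)^\frac{1}{q},\qquad 0<s<1,
\]
or $[\psi]_{W^{1,q}(O)}=\|\nabla\psi\|_{L^q(O)}$ if $s=1$. We will freely use the basic inequality
\begin{equation}
\label{basic}
\|\psi(\cdot+h)-\psi\|_{L^q(B_\varrho)}\le |h|\,\|\nabla\psi\|_{L^q(B_R)},\qquad \mbox{ if } \varrho+|h|\le R,
\end{equation}
for concentric balls, as well as its version on $\mathbb{R}^N$. It has the following fractional counterpart.

\begin{lemma}
\label{lm:f}
Let $0<s\le 1$ and $f\in W^{s,p'}(B_R)$. If $\varrho+|h|\le R$, then
\[
\|f(\cdot+h)-f\|_{L^{p'}(B_\varrho)}\le C\,|h|^s\,[f]_{W^{s,p'}(B_R)}.
\]
\end{lemma}
\begin{proof}
By \eqref{basic} we may suppose $s<1$. Let $x\in B_\varrho$. Each point $y\in B_{|h|}(x)$ belongs to $B_R$ and lies within distance $2\,|h|$ of both $x$ and $x+h$. We average the inequality $|f(x+h)-f(x)|^{p'}\le 2\,|f(x+h)-f(y)|^{p'}+2\,|f(x)-f(y)|^{p'}$ over these $y$, and find
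\[
|f(x+h)-f(x)|^{p'}\le C\,|h|^{s\,p'}\int_{B_R}\left(\frac{|f(x+h)-f(y)|^{p'}}{|x+h-y|^{N+s\,p'}}+\frac{|f(x)-f(y)|^{p'}}{|x-y|^{N+s\,p'}}\right)dy.
\]
It remains to integrate over $x\in B_\varrho$.
\end{proof}

\section{Estimates for difference quotients}
\label{sec:3}

Under the assumptions of Theorem \ref{teo:main}, we fix the index $j$ and the balls $B_r\Subset B_R\Subset\Omega$. We set
\[
d=\frac{R-r}{4},\qquad L=\frac{1}{d^2}\int_{B_R}|\nabla U|^p\,dx,\qquad F=[f]_{W^{s,p'}(B_R)},
\]
and for $t>0$ we write
\[
\psi_t(x)=\psi(x+t\,\mathbf{e}_j),\qquad \delta_t\psi=\psi_t-\psi,\qquad D_t\psi=\frac{\delta_t\psi}{t}.
\]
By Lemma \ref{lm:f} and \eqref{basic}, for $0<t\le d$ we have
\begin{equation}
\label{data}
\|D_tf\|_{L^{p'}(B_{r+3d})}\le C\,F\,t^{s-1}\qquad\mbox{ and }\qquad \|D_tU\|_{L^p(B_{r+3d})}\le (d^2\,L)^\frac{1}{p}.
\end{equation}
Let $\zeta$ be a Lipschitz function with $0\le\zeta\le1$ and $|\nabla\zeta|\le 1/d$, which equals $1$ in $B_r$ and vanishes outside $B_{r+d}$. For $0<t\le d$, we consider the finite quantities
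\[
E(t)=\int\zeta^2\,|D_t\mathcal{V}|^2\,dx\qquad\mbox{ and }\qquad Q(t)=\int\zeta^2\,D_tf\,D_tU\,dx.
\]
The first estimate is the classical one, with the source term left untouched.

\begin{prop}[Caccioppoli inequality]
\label{prop:cacc}
There is a constant $K=K(N,p)>0$ such that
\begin{equation}
\label{cacc}
\Phi(t):=Q(t)+K\,L\ge c\,\big(E(t)+L\big),\qquad\mbox{ for } 0<t\le d.
\end{equation}
\end{prop}
\begin{proof}
Let $\varphi=\zeta^2\,D_tU$. We use $\varphi(\cdot-t\,\mathbf{e}_j)$ and $\varphi$ in \eqref{weak}, subtract and divide by $t$. This leads to
\[
\int\zeta^2\,\langle D_tA(\nabla U),D_t\nabla U\rangle\,dx=Q(t)-2\int\zeta\,\langle D_tA(\nabla U),\nabla\zeta\rangle\,D_tU\,dx.
\]
We apply \eqref{mono} on the left and \eqref{lip} on the right. By H\"older's inequality with exponents $2$, $2\,p/(p-2)$ and $p$, together with \eqref{data}, we get
\[
\begin{split}
c\,E(t)&\le Q(t)+\frac{C}{d}\int\zeta\,|D_t\mathcal{V}|\,\big(|\nabla U|+|\nabla U_t|\big)^\frac{p-2}{2}\,|D_tU|\,dx\\
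&\le Q(t)+C\,E(t)^\frac{1}{2}\,L^\frac{1}{2}\le Q(t)+\frac{c}{2}\,E(t)+C\,L.
\end{split}
\]
We absorb $E(t)$ in the left-hand side and add $c\,L/2$ to both sides.
\end{proof}

The second estimate is the heart of the matter.

\begin{prop}[Doubling the step]
\label{prop:double}
For $0<t\le d/2$ we have
\begin{equation}
\label{double}
\Phi(t)\le\Phi(2\,t)+C\,F\,t^\gamma\,\Phi(t)^\frac{1}{p}.
\end{equation}
\end{prop}
\begin{proof}
Set $a=D_tf$, $b=D_tU$ and again $\varphi=\zeta^2\,b\in W^{1,p}(\mathbb{R}^N)$, so that $Q(t)=\int a\,\varphi\,dx$. Integrating the parallelogram identity
\[
2\,a\,\varphi+2\,a_t\,\varphi_t=(a+a_t)\,(\varphi+\varphi_t)+\delta_ta\,\delta_t\varphi,
\]
we obtain
\[
4\,Q(t)=\int(a+a_t)\,(\varphi+\varphi_t)\,dx+\int\delta_ta\,\delta_t\varphi\,dx.
\]
On the other hand, we have
\[
a+a_t=2\,D_{2t}f\qquad\mbox{ and }\qquad \varphi+\varphi_t=2\,\zeta^2\,D_{2t}U+b_t\,\delta_t(\zeta^2).
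\]
Therefore
\begin{equation}
\label{identity}
4\,Q(t)-4\,Q(2\,t)=\int\delta_ta\,\delta_t\varphi\,dx+\int(a+a_t)\,b_t\,\delta_t(\zeta^2)\,dx.
\end{equation}
Both $\delta_t\varphi$ and $\delta_t(\zeta^2)$ vanish outside $B_{r+2d}$. On this ball, by \eqref{data}, the $L^{p'}$ norms of $a$ and $a_t$ are at most $C\,F\,t^{s-1}$. For the remaining factors we use that $|\nabla(\zeta^2)|\le 2/d$ and $\|\delta_t\varphi\|_{L^p}\le t\,\|\nabla\varphi\|_{L^p}$, which give
\[
\|\delta_t\varphi\|_{L^p}+\|b_t\,\delta_t(\zeta^2)\|_{L^p}\le \|\zeta^2\,\delta_t\nabla U\|_{L^p}+4\,\frac{t}{d}\,\|b\|_{L^p(B_{r+3d})}.
\]
By \eqref{holder} and $\zeta^{2p}\le\zeta^2$, the first term on the right is at most $C\,(t^2\,E(t))^{1/p}$. By \eqref{data} and $t/d\le(t/d)^{2/p}$, the second one is at most $4\,(t^2\,L)^{1/p}$. Thus H\"older's inequality in \eqref{identity} yields
\[
\Phi(t)-\Phi(2\,t)=Q(t)-Q(2\,t)\le C\,F\,t^{s-1+\frac{2}{p}}\,\big(E(t)+L\big)^\frac{1}{p}.
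\]
Since $s-1+2/p=\gamma$, we conclude by \eqref{cacc}.
\end{proof}

\section{Proof of Theorem \ref{teo:main}}
\label{sec:4}

We keep the notation of Section \ref{sec:3}, and recall that $\Phi\ge0$ by \eqref{cacc}. For $0<t\le d/2$ we have
\[
\Phi(t)^\frac{1}{p'}\le\Phi(2\,t)^\frac{1}{p'}+C\,F\,t^\gamma.
\]
Indeed, this is trivial if $\Phi(t)\le\Phi(2\,t)$, and otherwise it follows on dividing \eqref{double} by $\Phi(t)^{1/p}$. We sum these inequalities for $t=t_k:=2^{-k}\,d$ and $k=1,\dots,n$. As $\sum_{k\ge1}2^{-k\gamma}\le 1/(\gamma\,\log 2)$, we get
\[
\Phi(t_n)^\frac{1}{p'}\le\Phi(d)^\frac{1}{p'}+C\,\frac{F\,d^\gamma}{\gamma},\qquad\mbox{ for every } n\ge 1.
\]
At the initial step $t=d$, the crude bound coming from \eqref{data} is enough:
\[
\Phi(d)\le K\,L+C\,F\,d^\gamma\,L^\frac{1}{p}\le C\,L+C\,(F\,d^\gamma)^{p'}.
\]
By \eqref{cacc} and $\gamma<1$, we arrive at
\[
\int_{B_r}|D_{t_n}\mathcal{V}|^2\,dx\le E(t_n)\le C\,\Phi(t_n)\le C\,L+C\left(\frac{F\,d^\gamma}{\gamma}\right)^{p'}.
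\]
So the sequence $D_{t_n}\mathcal{V}$ is bounded in $L^2(B_r)$. It converges to $\mathcal{V}_{x_j}$ in the sense of distributions, hence $\mathcal{V}_{x_j}\in L^2(B_r)$ and the same bound holds for it. This is \eqref{main}. The balls and the index $j$ being arbitrary, we have $\mathcal{V}\in W^{1,2}_{\rm loc}(\Omega;\mathbb{R}^N)$.

Finally, let $O\Subset\Omega$ be open. By \eqref{holder} and what we have just proved, for all small $h\in\mathbb{R}^N$
\[
\int_O|\nabla U(x+h)-\nabla U(x)|^p\,dx\le C\int_O|\mathcal{V}(x+h)-\mathcal{V}(x)|^2\,dx\le M\,|h|^2,
\]
with $M$ independent of $h$. If $\sigma<2/p$, then $|h|^{2-N-\sigma p}$ is integrable near the origin. Thus the pairs $(x,y)$ with $|x-y|$ small give a finite contribution to $[\nabla U]^p_{W^{\sigma,p}(O)}$. So do the other pairs, because $\nabla U\in L^p(O)$. The proof is complete.\qed

\begin{oss}[Besov data]
\label{oss:dini}
The differentiability of $f$ was used only through the first bound in \eqref{data}. If we keep the norm of $D_tf$ in place of $C\,F\,t^{s-1}$, the same lines show that for any $f\in L^{p'}_{\rm loc}(\Omega)$
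\[
\int_{B_r}|\mathcal{V}_{x_j}|^2\,dx\le C\,L+C\left(\sum_{k=0}^\infty t_k^{-\frac{p-2}{p}}\,\|\delta_{t_k}f\|_{L^{p'}(B_{r+3d})}\right)^{p'},
\]
provided the series converges. This happens when $f$ belongs locally to $B^{(p-2)/p}_{p',1}$, by the description of this space through the $L^{p'}$ modulus of continuity. For equation \eqref{plaplace}, we thus also recover the $W^{1,2}_{\rm loc}$ regularity of $\mathcal{V}$ under the assumption of \cite{AGP,IK}.
\end{oss}

\begin{thebibliography}{99}

\bibitem{AGP} P. Ambrosio, A. G. Grimaldi, A. Passarelli di Napoli, On the second-order regularity of solutions to widely singular or degenerate elliptic equations, arXiv:2401.13116.

\bibitem{BI} B. Bojarski, T. Iwaniec, $p$-harmonic equation and quasiregular mappings, Banach Center Publ., {\bf 19} (1987), 25--38.

\bibitem{BS} L. Brasco, F. Santambrogio, A sharp estimate \`a la Calder\'on-Zygmund for the $p$-Laplacian, Commun. Contemp. Math., {\bf 20} (2018), 1750030; arXiv:1607.06648.

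\bibitem{ELS} C. Ebmeyer, W. Liu, M. Steinhauer, Global regularity in fractional order Sobolev spaces for the $p$-Laplace equation on polyhedral domains, Z. Anal. Anwend., {\bf 24} (2005), 353--374.

\bibitem{IK} C. Irving, L. Koch, Boundary regularity results for minimisers of convex functionals with $(p,q)$-growth, arXiv:2212.14723.

\bibitem{Ki} S. Kim, Sharp source thresholds and higher-order Sobolev regularity for degenerate elliptic equations, preprint (2026), arXiv:2612.09698.

\bibitem{Li} P. Lindqvist, {\it Notes on the stationary $p$-Laplace equation}, SpringerBriefs in Mathematics, Springer, Cham, 2019.

\bibitem{Ma} A. Marchaud, Sur les d\'eriv\'ees et sur les diff\'erences des fonctions de variables r\'eelles, J. Math. Pures Appl., {\bf 6} (1927), 337--425.

\bibitem{Uh} K. Uhlenbeck, Regularity for a class of non-linear elliptic systems, Acta Math., {\bf 138} (1977), 219--240.

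\bibitem{Zy} A. Zygmund, Smooth functions, Duke Math. J., {\bf 12} (1945), 47--76.

\end{thebibliography}

\end{document}
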